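\documentclass[review]{elsarticle}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newproof{proof}{Proof}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Cn}{\mathbb{C}^n}
\newcommand{\Om}{\Omega}
\newcommand{\dom}{{\partial\Omega}}
\newcommand{\cOm}{{\overline\Omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}

\begin{document}

\begin{frontmatter}

\title{Moduli of continuity along the Shilov boundary of smooth pseudoconvex domains in $\Cn$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all moduli of continuity that holomorphic functions inherit from the Shilov boundary on every smoothly bounded pseudoconvex domain. All H\"older classes are among them. For these a $C^{2,1}$ boundary is enough, while $C^{2,\gamma}$ with $\gamma<1$ is not.
\end{abstract}

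\begin{keyword}
Shilov boundary \sep modulus of continuity \sep contour-solid problem \sep Levi form
\MSC[2020] 32A40 \sep 32T27 \sep 46J20
\end{keyword}

\end{frontmatter}

\section{Introduction}

Our aim is to decide when the smoothness of a holomorphic function can be read from its values on the Shilov boundary. Let $\Om\subset\Cn$ be a bounded domain and let $A(\Om)$ be the algebra of functions holomorphic in $\Om$ and continuous in $\cOm$. For a modulus of continuity $\omega$ and a set $E\subset\cOm$ put
$$[f]_{\omega,E}=\sup_{z,z'\in E,\ z\neq z'}\frac{|f(z)-f(z')|}{\omega(|z-z'|)}.$$
The contour-solid problem asks for which closed sets $E$
\begin{equation}\label{eq:CS}
 [f]_{\omega,\cOm}\le C\,[f]_{\omega,E},\qquad f\in A(\Om).
\end{equation}

In one variable, with $E=\dom$, this holds for every $\omega$ on simply connected and more general domains, by theorems of P.M.~Tamrazov~\cite{T73} and of L.A.~Rubel, A.L.~Shields and B.A.~Taylor~\cite{RST75}. In several variables the natural candidate for $E$ is the Shilov boundary of $A(\Om)$, which may be much smaller than $\dom$. The problem in this form was treated by B.~J\"oricke~\cite{J83}, who showed that the Shilov boundary can be used on regular Weil polyhedra. For general smooth pseudoconvex domains whose Shilov boundary is a proper part of $\dom$ we know of no earlier result, even for $\omega(\delta)=\delta^\alpha$.

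We solve the problem for this class of domains. For $n\ge2$, inequality~(\ref{eq:CS}) holds for the Shilov boundary of every bounded pseudoconvex domain of class $C^\infty$ if and only if
\begin{equation}\label{eq:M}
 \limsup_{\delta\to0}\frac{\omega(\delta^M)}{\omega(\delta)}<1\quad\text{for some } M>1 .
\end{equation}
So it is true for $\delta^\alpha$ and for $(\log\frac1\delta)^{-\alpha}$, and false for $(\log\log\frac1\delta)^{-\alpha}$. The counterexamples are convex. We also treat the classes $C^{k,\alpha}$, and we find the boundary regularity that H\"older classes require.

There are five sections and an appendix. Section~\ref{sec:not} fixes the notation. In section~\ref{sec:two} we prove a two-constants theorem in which the small constant is taken only over points with a quantitative lower bound for the Levi form. Section~\ref{sec:loc} contains the estimates near such points. In section~\ref{sec:main} we combine the two, obtain the results on H\"older classes and prove criterion~(\ref{eq:M}). The appendix gives a convex domain of class $C^{2,\gamma}$ on which the H\"older estimate fails.

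\section{Notation and definitions}\label{sec:not}

Throughout, $n\ge2$ and $\Om=\{\rho<0\}\subset\Cn$ is a bounded domain, where $\rho\in C^{2,1}$ and $\nabla\rho\ne0$ on $\dom$. Pseudoconvexity and further smoothness are assumed only where stated. We write $X\lesssim Y$ if $X\le CY$ with a constant independent of the function, the point and the scale, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. Euclidean balls are denoted by $B(z,r)$.

For $z\in\Om$ let $d(z)=\operatorname{dist}(z,\dom)\asymp-\rho(z)$. When $d(z)$ is small, $\hat z$ is the nearest point of $\dom$. Put $\Om_t=\{\rho\le-t\}$ for $t>0$. The Levi form and its least eigenvalue at $x\in\dom$ are
$$L(z;\xi)=\sum_{j,k}\frac{\partial^2\rho(z)}{\partial z_j\partial\bar z_k}\,\xi_j\bar\xi_k,\qquad
\lambda(x)=\min\{L(x;\xi):\ \xi\in\ker\partial\rho(x),\ |\xi|=1\}.$$
Let
$$S=\overline{\{x\in\dom:\lambda(x)>0\}}.$$
For every bounded $C^2$ domain the Shilov boundary of $A(\Om)$ is contained in $S$, and for a pseudoconvex domain of class $C^\infty$ it equals $S$ (see \cite{B77}, \cite{HS75}).

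A modulus of continuity is a continuous, nondecreasing, subadditive function $\omega$ on $[0,\infty)$ that vanishes only at $0$. It satisfies
\begin{equation}\label{eq:sub}
 \omega(t)/t\le 2\,\omega(s)/s,\qquad 0<s\le t,
\end{equation}
and so does $\omega+\eps$ for any $\eps>0$. For $\omega(\delta)=\delta^\alpha$ we write $[f]_{\alpha,E}$.

The space $\{f\in A(\Om):[f]_{\omega,E}<\infty\}$ is complete in the norm $\|f\|_\infty+[f]_{\omega,E}$. Hence, if these norms for $E=S$ and $E=\cOm$ are not equivalent, the open mapping theorem gives a single function $f\in A(\Om)$ with $[f]_{\omega,S}<\infty=[f]_{\omega,\cOm}$.

Let $\nu=-\nabla\rho$, regarded as a vector in $\Cn$. By Taylor's formula there are $c_0,s_0>0$ such that
\begin{equation}\label{eq:cone}
 z+s\zeta\in\Om\ \text{ and }\ d(z+s\zeta)\ge c_0s\quad\text{if } z\in\cOm,\ \ 0<s\le s_0,\ \ |\zeta-\nu(z)|\le4c_0 .
\end{equation}
The increments of $f$ at the scale $\delta\le s_0$ are measured by
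$$O_\delta(z)=\max_{|\zeta-\nu(z)|\le c_0}|f(z+\delta\zeta)-f(z)|,\qquad
O^*_\delta(z)=\max_{|\zeta-\nu(z)|\le 4c_0}|f(z+\delta\zeta)-f(z)|.$$
We use Hadamard's three circles theorem in the form $m(2r)^2\le m(r)\,m(4r)$, where $m(r)$ is the maximum modulus of a holomorphic function on the ball of radius $r$ with a fixed centre.

\section{A two-constants theorem}\label{sec:two}

\subsection{Local maximum principle}

The first lemma is a quantitative version of the classical argument that places maximum points at strictly pseudoconvex points (see \cite{Br59}, \cite{B77}, and compare the local maximum principle of \cite{R60}). We run that argument on an interior hypersurface which is bent so as to be less pseudoconvex than $\dom$.

\begin{lemma}\label{lm:step}
For every sufficiently small $r>0$ there are $t_0>0$ and $C_0\ge1$ with the following property. Let $0<t\le t_0$ and $z_0\in\Om_t$. Let $F$ be holomorphic near $Y=\overline{B}(z_0,r)\cap\Om_{t/2}$, with $|F|<1$ on $Y$ and $F(z_0)\neq0$. Then there is $z_1\in Y$ such that $|F(z_1)|\ge|F(z_0)|^{C_0}$ and one of the following holds:
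\begin{enumerate}
\item[\rm(a)] $t/2\le-\rho(z_1)\le t$ and $\lambda(\hat z_1)\ge t$;
\item[\rm(b)] $|z_1|^2\ge|z_0|^2+r^2/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put
$$\tilde\rho(z)=\rho(z)+t-\frac{t\,|z-z_0|^2}{2r^2},\qquad \psi(z)=|z|^2-|z_0|^2-\frac{|z-z_0|^2}2 .$$
The compact set $X=\{z\in\overline B(z_0,r):\tilde\rho(z)\le0\}$ contains $z_0$ and lies in $Y$. Let $\ell=-\log|F(z_0)|>0$ and $T=4\ell/r^2$, and let $z_1$ be a maximum point of $u=\log|F|+T\psi$ on $X$. Since $u(z_1)\ge u(z_0)=-\ell$, we have
$$\log|F(z_1)|\ge-\ell-T\max_X\psi\ge-C_0\ell,\qquad \psi(z_1)\ge-\ell/T=-r^2/4 .$$
If $|z_1-z_0|=r$, the second inequality is (b).

Suppose that $|z_1-z_0|<r$. Near $z_1$ the function $u$ is smooth, and its complex Hessian is $T/2$ times the identity. So $z_1$ is not an interior point of $X$. Therefore $\tilde\rho(z_1)=0$, which gives $t/2\le-\rho(z_1)\le t$. For $x=\hat z_1$ we have, with constants independent of $r\le1$,
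\begin{equation}\label{eq:tilt}
 |z_1-x|\lesssim t,\qquad |\partial\tilde\rho(z_1)-\partial\rho(x)|\lesssim t/r .
\end{equation}
In particular $\nabla\tilde\rho(z_1)\ne0$ if $t_0$ is small.

At the constrained maximum, $\nabla u=\mu\nabla\tilde\rho$ with $\mu\ge0$, and the real Hessian of $u-\mu\tilde\rho$ is nonpositive on the tangent space of $\{\tilde\rho=0\}$. Apply this to $\xi$ and $i\xi$, where $\xi\in\ker\partial\tilde\rho(z_1)$ is a unit vector, and add the results:
$$\frac T2\le\mu\Big(L(z_1;\xi)-\frac t{2r^2}\Big).$$
Hence $L(z_1;\xi)>t/(2r^2)$ for all such $\xi$. By (\ref{eq:tilt}), each unit vector of $\ker\partial\rho(x)$ is within $Ct/r$ of one of them. The coefficients of $L$ are Lipschitz, so
$$\lambda(x)\ge\frac t{2r^2}-\frac{C't}r\ge t$$
when $r$ is small enough. This is (a). \qed
\end{proof}

\subsection{Propagation to strictly pseudoconvex points}

Fix $r$ as in lemma~\ref{lm:step}, so small that $|\nu(z)-\nu(z')|\le c_0$ for $z,z'\in\cOm$ with $|z-z'|\le r$. Fix an integer $J>4r^{-2}\sup_\Om|z|^2$, put $c_1=2^{-J}$ and define
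$$R_t=\{z\in\Om:\ c_1t\le-\rho(z)\le t,\ \ \lambda(\hat z)\ge c_1t\}.$$

\begin{theorem}\label{thm:two}
There is $\theta\in(0,1)$ such that for $t\le t_0$, $\delta\le s_0$ and $f$ holomorphic in $\Om$
\begin{align}
 \sup_{\Om_t}|f|&\le2\Big(\sup_{R_t}|f|\Big)^{\theta}\Big(\sup_{\Om_{c_1t}}|f|\Big)^{1-\theta},\label{eq:two1}\\
 \sup_{\Om_t}O_\delta&\le2\Big(\sup_{R_t}O_\delta\Big)^{\theta}\Big(\sup_{\Om_{c_1t}}O^*_\delta\Big)^{1-\theta}.\label{eq:two2}
\end{align}
\end{theorem}

\begin{proof}
We prove (\ref{eq:two2}). We may assume that $f$ is not constant and that $\sup_{\Om_{c_1t}}O_\delta^*=1/2$. Let $z_0\in\Om_t$. Choose $\zeta$ with $|\zeta-\nu(z_0)|\le c_0$ at which $O_\delta(z_0)$ is attained, and put
$$F(z)=f(z+\delta\zeta)-f(z).$$
For $z\in\overline B(z_0,r)\cap\Om_{t/2}$ we have $|\zeta-\nu(z)|\le2c_0$. So $F$ is holomorphic near this set and $|F|\le1/2$ on it. Let $z_1$ be the point given by lemma~\ref{lm:step}. The three circles theorem for the function $\zeta'\mapsto f(z_1+\delta\zeta')-f(z_1)$, with centre $\nu(z_1)$, gives
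$$O_\delta(z_1)\ge|F(z_1)|^2\ge O_\delta(z_0)^{2C_0}.$$

In case (a) we stop. In case (b) we repeat the step with $z_1$ and $t/2$ in place of $z_0$ and $t$, choosing a new vector $\zeta$. Each occurrence of (b) increases $|z|^2$ by at least $r^2/4$, so (a) occurs within $J$ steps. All the sets used lie in $\Om_{c_1t}$. The last point $z^*$ belongs to $R_t$, and $O_\delta(z^*)\ge O_\delta(z_0)^{1/\theta}$ with $\theta=(2C_0)^{-J}$. This proves (\ref{eq:two2}).

The same iteration with $F=f$ at every step proves (\ref{eq:two1}). \qed
\end{proof}

\section{Estimates near strictly pseudoconvex points}\label{sec:loc}

\subsection{Boundary balls contained in $S$}

\begin{lemma}\label{lm:balls}
Let $q=1$, or let $q=2$ and let $\Om$ be pseudoconvex with $\rho\in C^4$. There is $a>0$ such that, for $0<\delta\le1$,
$$\lambda(x)\ge c_1\delta^q\quad\Longrightarrow\quad \dom\cap B(x,a\delta)\subset S .$$
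\end{lemma}

\begin{proof}
Let $\pi_x$ be the orthogonal projection onto $\ker\partial\rho(x)$. For a unit vector $\xi$ put $\phi_\xi(x)=L(x;\pi_x\xi)$, $x\in\dom$. These functions are uniformly Lipschitz. In the second case they are nonnegative and bounded in $C^2(\dom)$, so the functions $\sqrt{\phi_\xi}$ are uniformly Lipschitz by Glaeser's inequality~\cite{G63}.

Suppose that $y\in\dom$, $|y-x|<a\delta$ and $\lambda(y)\le0$. Take a unit vector $\xi\in\ker\partial\rho(y)$ with $\phi_\xi(y)\le0$. In both cases $\phi_\xi(x)\lesssim(a\delta)^q$. On the other hand $|\pi_x\xi|\ge1/2$ for small $a$, so $\phi_\xi(x)\ge c_1\delta^q/4$. For small $a$ this is a contradiction. \qed
\end{proof}

\subsection{Propagation of smallness from a boundary ball}

For $x\in\dom$ and $0<a\le1/3$ define the truncated cone
$$\Gamma_a(x,\delta)=\{y\in\Om:\ a|y-x|\le\min(d(y),\delta)\}.$$

\begin{lemma}\label{lm:small}
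Let $k\ge0$ be an integer and $0<a\le1/3$. There is $\sigma\in(0,1)$ such that the following holds for all sufficiently small $\delta$, uniformly in $x\in\dom$. If $h\in A(\Om)$, $0<\eta\le H$ and
$$|h|\le\eta\ \text{ on }\dom\cap B(x,a\delta),\qquad |\nabla^{k+1}h(y)|\le\frac{H}{d(y)^{k+1}}\ \text{ for } d(y)\le\frac{10\delta}a,$$
then $|h|\lesssim\eta^\sigma H^{1-\sigma}$ on $\Gamma_a(x,\delta)$.
\end{lemma}

\begin{proof}
Let $y_0$ be the point of the inner normal at $x$ with $d(y_0)=\delta$, and let $m=\sum_{j\le k}\delta^j|\nabla^jh(y_0)|$. Integrate the bound for $\nabla^{k+1}h$ from $y_0$, first along a path on which $d\asymp\delta$ and then along a normal segment. The resulting growth is at most logarithmic, and in particular
\begin{equation}\label{eq:crude}
 |h(y)|\le H'\,\frac{\delta}{d(y)},\qquad y\in\Om\cap B(x,4\delta/a),\qquad H'=C(H+m),\quad C\ge1.
\end{equation}

Let $v=\log^+(|h|/\eta)$ in $\Om$ and $v=0$ outside $\Om$. This function is continuous and subharmonic in $B(x,a\delta)$. There is $a'\in(0,a/2)$ such that, for small $\delta$ and $|y-x|<a'\delta$, the domain $\Om$ occupies at most $3/4$ of the volume of $B(y,a\delta/2)$. On that part of the ball $v\le\log(H'/\eta)+\log^+(\delta/d)$, and the last term has bounded mean. The mean value inequality gives
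$$|h|\lesssim\eta^{1/4}(H')^{3/4}\quad\text{on }\Om\cap B(x,a'\delta).$$

Every other point of $\Gamma_a(x,\delta)$ satisfies $d\ge aa'\delta$. It is joined to $\Om\cap B(x,a'\delta)$ by a chain of boundedly many balls of a common radius $\asymp\delta$, each contained in the double of the previous one. The quadruples of these balls can be kept in a region where (\ref{eq:crude}) gives $|h|\lesssim H'$. By the three circles theorem, for some $\sigma\in(0,1)$,
\begin{equation}\label{eq:small}
 |h|\lesssim\eta^\sigma(H+m)^{1-\sigma}\quad\text{on }\Gamma_a(x,\delta).
\end{equation}
The cone contains $B(y_0,\delta/2)$, so Cauchy's inequalities yield $m\lesssim H^\sigma(H+m)^{1-\sigma}$. Hence $m\lesssim H$, and (\ref{eq:small}) is the required estimate. \qed
\end{proof}

\section{Contour-solid theorems for the Shilov boundary}\label{sec:main}

\subsection{The gradient and the increments}

\begin{theorem}\label{thm:grad}
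Let $q$ be as in lemma~\ref{lm:balls} and let $\omega$ be any modulus of continuity. There is $\delta_0>0$ such that every $f\in A(\Om)$ with $[f]_{\omega,S}\le1$ satisfies
\begin{equation}\label{eq:grad}
 |\nabla f(y)|\lesssim\omega(d(y))/d(y),\qquad y\in\Om,
\end{equation}
and, for each fixed $c>0$,
\begin{equation}\label{eq:incr}
 O^*_\delta(z)\lesssim\omega(\delta),\qquad z\in\Om_{c\delta^q},\quad 0<\delta\le\delta_0 .
\end{equation}
\end{theorem}

\begin{proof}
Take $\delta_0<1/2$ small, depending only on $\Om$. Fix $\eps>0$ and put
$$\omega_\eps=\omega+\eps,\qquad N=1+\sup_{0<\delta\le\delta_0}\ \sup_{z\in\Om_{\delta^q}}\frac{O_\delta(z)}{\omega_\eps(\delta)} .$$
This number is finite because $f$ is bounded. We first prove both estimates with $N\omega_\eps$ in place of $\omega$, and then bound $N$. No constant below depends on $\eps$.

Let $y\in\Om$. Put $\delta=c'd(y)$ and $z=y-\delta\nu(y)$. If $c'$ is small, then $\delta\le\delta_0$, $z\in\Om_\delta\subset\Om_{\delta^q}$ and $|\nu(y)-\nu(z)|\le c_0/2$. Thus $|f-f(z)|\le N\omega_\eps(\delta)$ on $B(y,c_0\delta/2)$, and Cauchy's inequality gives
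\begin{equation}\label{eq:gradN}
 |\nabla f(y)|\lesssim N\omega_\eps(d(y))/d(y).
\end{equation}
Two points $y,y'$ with $d(y),d(y')\gtrsim s$ and $|y-y'|\lesssim s$ are joined by a path of length $\lesssim s$ on which $d\gtrsim s$. By (\ref{eq:gradN}) and (\ref{eq:sub}) they satisfy
\begin{equation}\label{eq:path}
 |f(y)-f(y')|\lesssim N\omega_\eps(s).
\end{equation}

Now let $z\in\Om_{c\delta^q}$ and $|\zeta-\nu(z)|\le4c_0$. By (\ref{eq:cone}), the point $z'=z+C\delta^q\nu(z)$ lies in $\Om_{\delta^q}$ for a suitable constant $C=C(\Om)$. Consider the chain
$$z,\qquad z',\qquad z'+\delta\nu(z'),\qquad z+\delta\zeta .$$
Use (\ref{eq:path}) with $s=\delta^q$ for the first link, the definition of $N$ for the second, and (\ref{eq:path}) with $s=\delta$ for the third. We obtain
\begin{equation}\label{eq:incrN}
 O^*_\delta(z)\lesssim N\omega_\eps(\delta),\qquad z\in\Om_{c\delta^q}.
\end{equation}

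To bound $N$, let $t=\delta^q$, $z\in R_t$ and $x=\hat z$. By lemma~\ref{lm:balls}, $\dom\cap B(x,a\delta)\subset S$. After decreasing $a$, the point $z$ and all the points $z+\delta\zeta$ with $|\zeta-\nu(z)|\le c_0$ lie in $\Gamma_a(x,\delta)$. Indeed, $d(z)=|z-x|\lesssim\delta$, while $d(z+\delta\zeta)\ge c_0\delta$ and $|z+\delta\zeta-x|\lesssim\delta$. By (\ref{eq:gradN}), lemma~\ref{lm:small} applies to $h=f-f(x)$ with $k=0$, $\eta=\omega_\eps(\delta)$ and $H\asymp N\omega_\eps(\delta)$. It gives
$$\sup_{R_t}O_\delta\lesssim N^{1-\sigma}\omega_\eps(\delta).$$
Inserting this and (\ref{eq:incrN}) with $c=c_1$ into (\ref{eq:two2}), we get
$$\sup_{\Om_{\delta^q}}O_\delta\lesssim N^{1-\sigma\theta}\omega_\eps(\delta),\qquad0<\delta\le\delta_0 .$$
Thus $N\lesssim N^{1-\sigma\theta}$, and so $N\lesssim1$. It remains to let $\eps\to0$ in (\ref{eq:gradN}) and (\ref{eq:incrN}). \qed
\end{proof}

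\subsection{H\"older classes}

We use the Hardy--Littlewood lemma: for $0<\alpha\le1$, the bound $|\nabla F|\le d^{\alpha-1}$ in $\Om$ implies $[F]_{\alpha,\Om}\lesssim1$.

\begin{theorem}\label{thm:holder}
Let $0<\alpha\le1$ and $f\in A(\Om)$.
\begin{enumerate}
\item[\rm1.] If $\dom\in C^{2,1}$, then $[f]_{\alpha,\cOm}\lesssim[f]_{\alpha,S}$.
\item[\rm2.] If $\dom\in C^\infty$ and $f$ coincides on $S$ with a function $g\in C^{k,\alpha}(\Cn)$, then $f\in C^{k,\alpha}(\cOm)$. In particular, $g\in C^\infty$ implies $f\in C^\infty(\cOm)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first statement follows from (\ref{eq:grad}) with $q=1$. For the second, assume $\|g\|_{C^{k,\alpha}}\le1$ and put
$$W(t)=\frac{t^{k+\alpha}+\eps}{t^{k+1}},\qquad N=1+\sup_{y\in\Om}\frac{|\nabla^{k+1}f(y)|}{W(-\rho(y))}.$$
The function $W$ is nonincreasing, and $N<\infty$ by Cauchy's inequalities.

Let $t$ be small, $z\in R_t$ and $x=\hat z$. By lemma~\ref{lm:balls}, $g=f$ on $\dom\cap B(x,at)$, so $g|_\dom$ is a CR function near $x$. Its $k$-jet at $x$ is therefore the jet of a holomorphic polynomial $Q$ of degree at most $k$ with bounded coefficients. To see this, choose unitary coordinates $(z',w)$ centred at $x$ in which $\dom$ is a graph $\IM w=O(|z'|^2+|\RE w|^2)$. Choose $Q$, degree by degree, so that the $k$-jet of $g-Q$ in the variables $z',\bar z',\RE w$ has no term free of $\bar z'$. By the tangential Cauchy--Riemann equations, the lowest nonzero homogeneous part of this jet would be independent of $\bar z'$. So the jet vanishes.

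It follows that $|f-Q|\lesssim t^{k+\alpha}$ on $\dom\cap B(x,at)$. Apply lemma~\ref{lm:small} to $h=f-Q$ with $\delta=t$, $\eta\asymp t^{k+1}W(t)$ and $H\asymp N\eta$. For small $a$ the cone contains $B(z,d(z)/2)$, so Cauchy's inequalities give
$$|\nabla^{k+1}f(z)|\lesssim N^{1-\sigma}W(t),\qquad z\in R_t .$$
Now (\ref{eq:two1}), applied to each derivative of order $k+1$, yields $\sup_{\Om_t}|\nabla^{k+1}f|\lesssim N^{1-\sigma\theta}W(t)$. This holds for small $t$, and hence for all $t\le\max(-\rho)$. So $N\lesssim1$ independently of $\eps$. Letting $\eps\to0$ we get $|\nabla^{k+1}f|\lesssim d^{\alpha-1}$. \qed
\end{proof}

\subsection{Description of the admissible moduli of continuity}

In the examples we use the smooth convex function $\kappa$ on $\mathbb R$ defined by
$$\kappa(s)=0\ \text{ for } s\le0,\qquad \kappa''(s)=e^{-1/s}\ \text{ for } s>0 .$$
For $s>0$ it satisfies $\kappa'(s)\le s\kappa''(s)$ and $\kappa(s)\le s^2/2$. Hence $(\kappa')^2\lesssim\kappa''$ on bounded sets.

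\begin{theorem}\label{thm:main}
Let $n\ge2$ and let $\omega$ be a modulus of continuity.
\begin{enumerate}
\item[\rm1.] If $\Om\subset\Cn$ is a bounded pseudoconvex domain of class $C^4$ and $f\in A(\Om)$, then for $z,z'\in\cOm$ with $\delta=|z-z'|\le\delta_0$
\begin{equation}\label{eq:sum}
 |f(z)-f(z')|\lesssim[f]_{\omega,S}\sum_{j=0}^\infty\omega\big(\delta^{2^j}\big).
\end{equation}
If $\omega$ satisfies {\rm(\ref{eq:M})}, then $[f]_{\omega,\cOm}\le C(\Om,\omega)\,[f]_{\omega,S}$.
\item[\rm2.] If $\omega$ does not satisfy {\rm(\ref{eq:M})}, there are a bounded convex domain $\Om\subset\Cn$ of class $C^\infty$ and $f\in A(\Om)$ with $[f]_{\omega,S}<\infty$ and $[f]_{\omega,\cOm}=\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Assume $[f]_{\omega,S}\le1$ and use theorem~\ref{thm:grad} with $q=2$. Put $\delta^{(j)}=\delta^{2^j}$ and $z_j=z+\delta^{(j)}\nu(z)$. By (\ref{eq:cone}), $-\rho(z_{j+1})\gtrsim(\delta^{(j)})^2$. Moreover
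$$z_j=z_{j+1}+\delta^{(j)}\zeta,\qquad \zeta=(1-\delta^{(j)})\nu(z),$$
and $|\zeta-\nu(z_{j+1})|\le4c_0$ if $\delta_0$ is small. So (\ref{eq:incr}) gives $|f(z_j)-f(z_{j+1})|\lesssim\omega(\delta^{(j)})$. Summation over $j$ bounds $|f(z)-f(z+\delta\nu(z))|$, and the same applies to $z'$. Finally, by (\ref{eq:grad}), the values of $f$ at $z+\delta\nu(z)$ and $z'+\delta\nu(z')$ differ by $O(\omega(\delta))$. This proves (\ref{eq:sum}).

Under (\ref{eq:M}) the terms of the series decrease geometrically for small $\delta$, and its sum is $O(\omega(\delta))$. Larger distances are covered by chains of boundedly many close points.

\smallskip
2. Now for every $M>1$ there are arbitrarily small $\delta$ with $\omega(\delta^M)\ge\omega(\delta)/2$.

{\it The domain.} Split the positive integers into consecutive blocks $I_3,I_4,\dots$, where $I_k$ has $k$ elements, and put $s_j=1/(j+1)$ for $j\ge0$. For the first index $j$ of $I_k$ let $\tau_j=\delta_k$. For $j\in I_k$ let
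$$\eps_j=\tau_j^k,\qquad \sigma_j=\eps_j^2,\qquad \tau_{j+1}=\sigma_j^2\ \text{ if } j+1\in I_k .$$
The numbers $\delta_k$ are chosen successively. We require that $\tau_{j+1}\le\sigma_j^2$ for all $j$, and that $\omega(\delta_k^M)\ge\omega(\delta_k)/2$ for $M=(4k)^k$. Then
\begin{equation}\label{eq:flat}
 \omega(\sigma_j)\ge\omega(\delta_k)/2,\qquad j\in I_k .
\end{equation}
Further smallness conditions on $\delta_k$, depending only on $k$ and $\omega$, appear below.

Let $\chi$ be smooth, with $0\le\chi\le1$, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. Then $(\chi')^2\lesssim\chi$. For $(z,w)\in\C^{n-1}\times\C$ put
$$\rho(z,w)=|w|^2-1+\kappa(|z|^2-1)+\sum_{j=1}^\infty\eps_j\,\chi\Big(\frac{\IM w}{\tau_j}\Big)\,\kappa(|z|^2-s_j).$$
This function is of class $C^\infty$, since $\sum\eps_j\tau_j^{-m}<\infty$ for every $m$. The set $\Om=\{\rho<0\}$ lies in a fixed cylinder $\{|z|<R,\ |w|<1\}$.

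For a vector $(\xi,\xi')\in\C^{n-1}\times\C$ let $X=2\RE\sum\xi_i\bar z_i$ and $Y=\IM\xi'/\tau_j$. On the cylinder, the real Hessian of the $j$-th term at this vector is at least
$$\eps_j\big(\chi\kappa''X^2+2\chi'\kappa'XY+\chi''\kappa Y^2\big)\ge-C\eps_jY^2\ge-C\tau_j|\xi'|^2 .$$
If $\delta_3$ is small, the sum of these terms is absorbed by the Hessian of $|w|^2$. So $\rho$ is convex on the closed cylinder. As $\rho(0)<0$, the domain $\Om$ is convex and has $C^\infty$ boundary.

{\it The test functions.} Let
$$p_j(w)=\frac{\sigma_j}{\sigma_j+1-w},\qquad f_k(z,w)=\sum_{j\in I_k}p_j(w).$$
On $\cOm$ we have
$$|p_j|\le\min\Big(1,\frac{\sigma_j}{|1-w|}\Big),\qquad |1-p_j|\le\frac{|1-w|}{\sigma_j},\qquad|p_j'|\le\frac1{\sigma_j}.$$
Since $f_k(0,1)=k$ and $f_k(0,1-\delta_k)\le1$ for small $\delta_k$,
\begin{equation}\label{eq:lower}
 [f_k]_{\omega,\cOm}\ge(k-1)/\omega(\delta_k).
\end{equation}

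Let $(z,w)\in S$, $\RE w>0$ and $j\in I_k$. Suppose first that $|z|^2\ge s_{j-1}$. Then either $|\IM w|\ge\tau_j/2$, or $1-|w|^2\ge\eps_j\kappa(s_{j-1}-s_j)$. In both cases $|1-w|\ge c(k)\eps_j$, so $|p_j(w)|\le1/k$ if $\delta_k$ is small.

Suppose next that $|z|^2<s_j$. Then $|\IM w|\le\tau_{j+1}$, for otherwise $\rho=|w|^2-1$ near the point and the boundary is Levi flat there. Also $1-|w|^2\le\sum_{i>j}\eps_i\le\tau_{j+1}$. Hence $|1-w|\le3\tau_{j+1}\le3\sigma_j^2$, and $|1-p_j(w)|\le1/k$.

At most one index $j$ falls under neither case. Consequently
\begin{equation}\label{eq:count}
 \big|f_k(z,w)-\#\{j\in I_k:\ s_j>|z|^2\}\big|\le2,\qquad(z,w)\in S,\ \ \RE w>0 .
\end{equation}
In addition, $|f_k|\le1$ where $\RE w\le1/2$. There is $\eta_k\in(0,1/2)$, depending only on $k$, such that the counting function in (\ref{eq:count}) changes by at most $1$ when $z$ moves by at most $\eta_k$. Therefore
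$$|f_k(P)-f_k(P')|\le5\qquad\text{for }P,P'\in S,\ \ |P-P'|\le\eta_k .$$

Let $\sigma_*=\min_{I_k}\sigma_j$, let $P,P'\in S$, and put $s=|P-P'|$.
\begin{itemize}
\item If $s\le\sigma_*$, then $|f_k(P)-f_k(P')|\le2s/\sigma_*\le8\,\omega(s)/\omega(\delta_k)$, by (\ref{eq:sub}) and (\ref{eq:flat}).
\item If $\sigma_*\le s\le\eta_k$, then $|f_k(P)-f_k(P')|\le5\le10\,\omega(s)/\omega(\delta_k)$, by (\ref{eq:flat}).
\item If $s\ge\eta_k$, then $|f_k(P)-f_k(P')|\le2k\le\omega(s)/\omega(\delta_k)$, provided $\delta_k$ is small.
\end{itemize}
We may also assume $k\le1/\omega(\delta_k)$. Then $\|f_k\|_\infty+[f_k]_{\omega,S}\le11/\omega(\delta_k)$. By (\ref{eq:lower}) the two norms of section~\ref{sec:not} are not equivalent, and the required function exists. \qed
\end{proof}

\appendix
\renewcommand*{\thesection}{\Alph{section}}

\section{A convex domain of class $C^{2,\gamma}$}

The next example shows that the regularity assumption in the first part of theorem~\ref{thm:holder} is sharp.

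\begin{theorem}
There is a bounded convex domain $\Om\subset\C^2$, of class $C^{2,\gamma}$ for every $\gamma<1$, such that for each $\alpha\in(0,1)$ some $f\in A(\Om)$ satisfies $[f]_{\alpha,S}<\infty$ and $[f]_{\alpha,\cOm}=\infty$.
\end{theorem}

\begin{proof}
Write $x=\RE z$ and $v=\IM w$ for $(z,w)\in\C^2$. The domain is $\Om=\{\rho<0\}$, where
$$\rho=\RE w+\kappa(|z|^2+|w|^2-4)+\sum_{k=1}^\infty\psi_k(x,v)$$
and the $\psi_k$ are small, nonnegative, smooth convex functions. Whatever they are, $\cOm$ lies in a fixed ball $B(0,R)$, and $\RE w\le0$ on $\cOm$.

{\it Construction of $\psi_k$.} Put $v_k=2^{-k}$. Choose $\eps=\eps_k\le2^{-k}$ so small that $K=\eps^{-3}$ satisfies $(2R+2)/K<v_k/4$. Choose $D>0$ with $3e^{-D/4}<\eps^2$. The last parameter $\delta=\delta_k$ will be taken very small, and $C_k$ denotes constants independent of it. Let $\ell=3K\delta/\eps$, and let $\phi\ge0$ be a smooth function supported in $[0,1]$ with integral $1$. Define $g$ by
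$$g(s)=0\ \text{ for }s\le-R,\qquad g''(s)=4D\ell\sum_{0\le m\le(2R+1)/\ell}\phi\Big(\frac{s+R-m\ell}\delta\Big),$$
and put $\psi_k=g(K(v-v_k)+x)$.

The function $g''$ is supported on intervals of length $\delta$, repeated with period $\ell$ inside $[-R,R+2]$. Its mean over a period is $4D\delta$. Hence
\begin{equation}\label{eq:parab}
 |g(s)-2D\delta(s+R)^2|\le C_k\delta^2,\qquad-R\le s\le R+1 .
\end{equation}
On $B(0,2R)$ we have $\|\psi_k\|_{C^2}\le C_k\delta$ and $\|\psi_k\|_{C^3}\le C_k$, so $\|\psi_k\|_{C^{2,\gamma}}\le C_k\delta^{1-\gamma}$. We choose the $\delta_k$ successively so that, on this ball,
$$\|\psi_k\|_{C^{2,1-1/k}}\le4^{-k},\qquad\sum_{i>k}\|\psi_i\|_{C^1}\le\delta_k/2 .$$
Then $\rho$ is convex, of class $C^{2,\gamma}$ for all $\gamma<1$, and $\rho(0,-1)<0$. So $\Om$ has the stated regularity.

In the part of $B(0,R)$ where $|v-v_k|<v_k/4$, the functions $\psi_i$ vanish for $i<k$ and are affine for $i>k$. Since real hyperplanes are Levi flat,
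\begin{equation}\label{eq:sheets}
 (z,w)\in S\cap B(0,2),\ \ |v-v_k|<v_k/4\quad\Longrightarrow\quad K(v-v_k)+x\in\operatorname{supp}g'' .
\end{equation}

{\it The test functions.} Put $\Lambda=2DR^2+1$ and
$$f_k(z,w)=\frac{\exp(\zeta+Dz^2+4DRz+2DR^2)}{1-\zeta/\Lambda},\qquad \zeta=\frac{w-iv_k}\delta .$$
Let $(z,w)\in\cOm$ and let $\delta$ be small. If $K|v-v_k|\le\sqrt\delta$, then (\ref{eq:parab}) gives
$$\RE\zeta\le-\psi_k/\delta\le1-2D(x+R)^2,$$
so the real part of the exponent is at most $1-D|z|^2$. Otherwise the denominator is large and $|f_k|\le C_k\sqrt\delta$. Thus on $\cOm$
\begin{equation}\label{eq:fk}
 |f_k|\le\min\Big(3e^{-D|z|^2},\frac{C_k}{|\zeta|}\Big),\qquad
 \Big|\frac{\partial f_k}{\partial w}\Big|\le\frac{2|f_k|}\delta,\qquad
 \Big|\frac{\partial f_k}{\partial z}\Big|\le C_k|f_k| .
\end{equation}

By (\ref{eq:parab}), the points $(0,iv_k-\Lambda\delta)$ and $(0,iv_k-(\Lambda+1)\delta)$ belong to $\Om$. The value of $f_k$ at the first is $1/(2e)$, and its value at the second is at most $1/(2e^2)$. Hence
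\begin{equation}\label{eq:lower2}
 [f_k]_{\alpha,\cOm}\ge\delta^{-\alpha}/10 .
\end{equation}

We claim that
\begin{equation}\label{eq:claim}
 |f_k(P)-f_k(P')|\le20\eps\qquad\text{for }P,P'\in S,\ \ |P-P'|\le\delta/\eps .
\end{equation}
If $|f_k|\le\eps^2$ on the segment $[P,P']$, this follows from (\ref{eq:fk}). Otherwise some point of the segment has $|z|\le1/2$ and $|w-iv_k|\le C_k\delta$, so (\ref{eq:sheets}) applies to both $P$ and $P'$.

The values of $K(v-v_k)+x$ at these two points differ by at most $2K\delta/\eps<\ell-\delta$. They therefore lie in the same interval of length $\delta$. It follows that the $v$-coordinates of $P$ and $P'$ differ by at most $(\delta+\delta/\eps)/K\le2\eps^2\delta$. At both points $\RE w=-\sum_{i\ge k}\psi_i$, so the values of $\RE w$ differ by at most $C_k\delta^2\le\eps^2\delta$. Now (\ref{eq:fk}) gives $|f_k(P)-f_k(P')|\le18\eps^2+C_k\delta$, which proves (\ref{eq:claim}).

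Finally, let $P,P'\in S$ and $s=|P-P'|/\delta$. If $s\le1/\eps$, then (\ref{eq:fk}) and (\ref{eq:claim}) give
$$|f_k(P)-f_k(P')|\le20\min(\eps,s)\le20\eps^{1-\alpha}s^\alpha .$$
If $s\ge1/\eps$, then $|f_k(P)-f_k(P')|\le6\le6\eps^\alpha s^\alpha$. So $\|f_k\|_\infty+[f_k]_{\alpha,S}=o(\delta_k^{-\alpha})$ as $k\to\infty$. By (\ref{eq:lower2}) the two norms of section~\ref{sec:not} are not equivalent, and the theorem follows. \qed
\end{proof}

\end{document}
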